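\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{Finite rank approximation of Hankel operators associated with weighted automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2021 Balle, Lacroce, Panangaden, Precup and Rabusseau used the theorem of Adamyan, Arov and Krein to find the best approximation in the Hankel norm of a weighted automaton over a one-letter alphabet by an automaton with fewer states. The extension of this theory to larger alphabets was left as an open problem.

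We solve the problem in the negative. Already for two letters the singular numbers of a Hankel operator can tend to zero arbitrarily fast, while its distances to the Hankel operators of finite rank tend to zero arbitrarily slowly. Moreover, unless $\mathrm{P}=\mathrm{NP}$, the least error caused by removing one state cannot be computed in polynomial time within any constant factor.

We also find the estimate which remains true for series supported by words of length at most $m$. The error is then bounded by $3\sqrt{m+1}$ times the $\ell^2$-norm of the discarded singular numbers, and this is sharp up to a constant.
\end{abstract}

\section{Introduction}
Let $\Sigma$ be a finite set of letters and let $\Sigma^*$ be the monoid of words over $\Sigma$. The empty word is written $\emptyset$, and $|w|$ is the length of $w$. By a {\it series} we mean a function $f:\Sigma^*\to\R$, and its Hankel matrix is
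\begin{equation}\label{eq:Han}
\mathcal H_f=\{f(uv)\}_{u,v\in\Sigma^*}.
\end{equation}
The rows of this matrix are the shifted series
$$
(T_uf)(v)=f(uv),\quad u,v\in\Sigma^*.
$$
Since $T_vT_u=T_{uv}$, their linear span $W_f$ is invariant under all the shifts.

We work in the real Hilbert space $\ell^2=\ell^2(\Sigma^*)$ with orthonormal basis $e_w,\ w\in\Sigma^*$. When the matrix \eqref{eq:Han} is bounded, the {\it Hankel operator} $H_f$ on $\ell^2$ is given by $H_fe_u=T_uf$.

A {\it weighted automaton} with $n$ states consists of vectors $\lambda,\gamma\in\R^n$ and $n\times n$ matrices $A_a,\ a\in\Sigma$. It computes the series
$$
f(a_1\cdots a_m)=\lambda^tA_{a_1}\cdots A_{a_m}\gamma .
$$
By a theorem of Carlyle and Paz \cite{C:P} and Fliess \cite{F}, the least number of states needed to compute $f$ is $\rank\mathcal H_f=\dim W_f$. The best approximation of $f$ by an automaton with $k$ states is therefore measured by
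\begin{equation}\label{eq:dk}
d_k(f)=\inf\{\|H_f-H_g\| : H_g \mbox{ bounded},\ \rank H_g\le k\},\quad k\ge 0.
\end{equation}
If all operators of rank at most $k$ are admitted in \eqref{eq:dk}, we get the singular numbers $s_k(f)=s_k(H_f)$, counted from $k=0$. Thus $s_k(f)\le d_k(f)$. We also put
$$
\tau_k(f)=\Big(\sum_{j=k}^\infty s_j(f)^2\Big)^{1/2}.
$$

For one letter \eqref{eq:Han} is an ordinary Hankel matrix, and the following classical result holds, see also \cite[Chapter 4]{Pe}.

\begin{thm}\label{thm:AAK}{\rm Adamyan, Arov and Krein \cite{A:A:K}}. If $\Sigma$ consists of one letter and $H_f$ is compact, then $d_k(f)=s_k(f)$ for all $k\ge0$.
\end{thm}

Glover \cite{Gl} gave state space formulas for the optimal approximation. Balle, Lacroce, Panangaden, Precup and Rabusseau \cite{B:L} turned Theorem~\ref{thm:AAK} into an algorithm for the optimal approximate minimization of one-letter automata.

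For an arbitrary alphabet the known estimate concerns the weaker norm of $\ell^2$.

\begin{thm}\label{thm:BPP}{\rm Balle, Panangaden and Precup \cite{B:P:P}}. If $H_f$ is bounded and of finite rank, then for each $k$ there is a series $g$ with $\rank\mathcal H_g\le k$ and $\|f-g\|\le\tau_k(f)$.
\end{thm}

Lacroce, Panangaden and Rabusseau \cite{L:P:R} reformulated the problem \eqref{eq:dk} for several letters in terms of the noncommutative Hankel operators of Popescu \cite{Po}. They left it as an open problem to find a constructive version of the Adamyan--Arov--Krein theory which gives the optimal approximation in this setting.

We shall prove that neither the formula of Theorem~\ref{thm:AAK} nor its efficient algorithm has a counterpart for several letters, even if the loss of an arbitrary constant factor is accepted. From now on $\Sigma$ contains at least two letters, which we call $0$ and $1$. We consider three classes of series:
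\begin{itemize}
\item Section 3: $H_f$ is compact. Then $d_k(f)\to0$, but no decay of the singular numbers implies any rate of convergence (Theorem~\ref{thm:main}).
\item Section 4: $f$ decays exponentially or has finite support. Here $d_k(f)$ admits a sharp bound in terms of singular numbers (Theorems~\ref{thm:dil} and \ref{thm:poly}).
\item Section 5: $f$ is given by an automaton with rational weights. It is NP-hard to approximate $d_k(f)$ within any constant factor (Theorem~\ref{thm:NP}).
\end{itemize}
Section 2 contains the constructions which are common to the three cases.

A related failure is known in control theory. Benner, Damm and Rodriguez Cruz \cite{B:D:R} found that the usual $H^\infty$ error bound does not hold for one version of balanced truncation of stochastic systems. That result concerns one method of approximation, whereas our lower bounds hold for all automata of the given size.

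The lower bounds come from the invariance of $W_g$. If this space is close to the rows of $\mathcal H_f$, it is also close to their shifts, and a combination of shifts can be much larger than the singular numbers suggest. A set $U$ of words is called {\it prefix-free} if no word in $U$ is a proper initial segment of another word in $U$.

\begin{lem}\label{thm:fund} Let $H_f,H_g$ be bounded with $H_g$ of finite rank, and put $\rho(h)=\dist(h,W_g)$ for $h\in\ell^2$. Then
\begin{equation}\label{eq:rho1}
\rho(H_fx)\le\|H_f-H_g\|\,\|x\|,\quad x\in\ell^2,
\end{equation}
and for every prefix-free set $U$
\begin{equation}\label{eq:rho2}
\sum_{u\in U}\rho(T_uh)^2\le\rho(h)^2,\quad h\in\ell^2 .
\end{equation}
Furthermore, for orthonormal vectors $y_1,\ldots,y_n$ we have
\begin{equation}\label{eq:rho3}
\sum_{i=1}^n\rho(y_i)^2\ge n-\rank H_g.
\end{equation}
\end{lem}

\begin{proof} The finite-dimensional space $W_g$ is the range of $H_g$, which gives \eqref{eq:rho1}. Let $P$ be the orthogonal projection onto $W_g$. Then $T_uPh\in W_g$, and the sets $u\Sigma^*,\ u\in U$, are disjoint. Hence
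$$
\sum_{u\in U}\rho(T_uh)^2\le\sum_{u\in U}\|T_u(h-Ph)\|^2\le\|h-Ph\|^2 .
$$
The last assertion holds because $\sum_i\|Py_i\|^2$ is at most the trace of $P$.
\end{proof}

The lemma already shows that Theorem~\ref{thm:AAK} fails for an automaton with two states.

\begin{thm}\label{thm:two} For $0<r<1$ let $f(0^m1)=(1-r^2)r^m,\ m\ge0$, and let $f$ vanish on all other words. Then $H_f$ has rank $2$ and
$$
s_0(f)=1,\quad s_1(f)=\sqrt{1-r^2},\quad d_1(f)\ge 1/\sqrt2 .
$$
\end{thm}

\begin{proof} Put $x_m=\sqrt{1-r^2}\,r^m$ and consider the unit vectors
$$
y=\sum_{m=0}^\infty x_me_{0^m},\quad h=\sum_{m=0}^\infty x_me_{0^m1}.
$$
The non-zero rows of $\mathcal H_f$ are $T_{0^m}f=x_mh$ and $T_{0^m1}f=\sqrt{1-r^2}\,x_me_\emptyset$. Therefore
$$
H_f=(\cdot,y)h+\sqrt{1-r^2}\,(\cdot,h)e_\emptyset ,
$$
and since $y\perp h$ and $h\perp e_\emptyset$, the singular numbers are as stated.

Let $\rank H_g\le1$. The words $0^m1$ form a prefix-free set and $T_{0^m1}h=x_me_\emptyset$, so \eqref{eq:rho2} and \eqref{eq:rho1} give
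$$
\rho(e_\emptyset)\le\rho(h)\le\|H_f-H_g\|.
$$
On the other hand $\rho(e_\emptyset)^2+\rho(h)^2\ge1$ by \eqref{eq:rho3}.
\end{proof}

\begin{rem}{\rm If $R_a,\ a\in\Sigma$, are the isometries $R_ae_u=e_{ua}$, then $H_fR_a=T_aH_f$. However, $\sum_aT_aT_a^*=|\Sigma|\,I$, so $(T_a)_{a\in\Sigma}$ is a row contraction only for one letter. This is why the lifting theory for row contractions does not yield Theorem~\ref{thm:AAK} for the matrices \eqref{eq:Han}.
}
\end{rem}

\section{Preliminaries}

A series $h$ is {\it homogeneous} of degree $m$ if it is supported by the words of length $m$. In that case $H_h$ maps the span of the words of length $j$ into the span of the words of length $m-j$. It is the orthogonal sum of these $m+1$ blocks. Each block has Hilbert--Schmidt norm $\|h\|$, and the block with $j=0$ has rank at most one. Consequently
\begin{equation}\label{eq:hom}
\|H_h\|=\|h\|.
\end{equation}

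For $r>0$ the dilation of $f$ is the series $f_r(w)=r^{|w|}f(w)$. If $D_r$ is the diagonal matrix with entries $r^{|w|}$, then $\mathcal H_{f_r}=D_r\mathcal H_fD_r$, so dilations preserve the rank. For $0<r<1$ and $f\in\ell^2$ we can split $f$ into its homogeneous parts $f^{(m)}$, and \eqref{eq:hom} gives
\begin{equation}\label{eq:dil}
\|H_{f_r}\|\le\sum_{m=0}^\infty r^m\|f^{(m)}\|\le\frac{\|f\|}{\sqrt{1-r^2}} .
\end{equation}

The following analogue of a well-known fact about one letter is an immediate consequence.

\begin{prop}\label{thm:dense} If $H_f$ is compact, then $d_k(f)\to0$ for $k\to\infty$.
\end{prop}

\begin{proof} For $r\uparrow1$ the self-adjoint contractions $D_r$ tend strongly to $I$, so $H_{f_r}=D_rH_fD_r\to H_f$ in norm. By \eqref{eq:dil} each $H_{f_r}$ is the norm convergent sum of the finite rank Hankel operators $r^mH_{f^{(m)}}$.
\end{proof}

We next describe the operation behind Theorem~\ref{thm:two}. For a sequence $a=(a_m)_{m\ge0}$ and a series $t$ we define the series $a\star t$ by
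\begin{equation}\label{eq:star}
(a\star t)(0^m1v)=a_mt(v),\quad m\ge0,\ v\in\Sigma^*,
\end{equation}
and by $0$ on all other words. Note that $(a\star t,b\star t')=(a,b)(t,t')$. The ordinary Hankel matrix $\{a_{i+j}\}$ on $\ell^2(\N_0)$ is denoted $\Gamma_a$, and for $x\in\ell^2(\N_0)$ we put $\widehat x=\sum_mx_me_{0^m}$.

\begin{lem}\label{thm:star} Assume that $\Gamma_a$ and $H_t$ are bounded. Then $H_{a\star t}=A+B$, where
\begin{equation}\label{eq:AB}
s_k(A)=\|t\|\,s_k(\Gamma_a),\quad s_k(B)=\|a\|\,s_k(H_t),\quad k\ge0,
\end{equation}
and
\begin{equation}\label{eq:Hx}
H_{a\star t}\,\widehat x=(\Gamma_ax)\star t,\quad x\in\ell^2(\N_0).
\end{equation}
With $\rho$ as in Lemma~\ref{thm:fund} we also have
\begin{equation}\label{eq:rho4}
\|b\|\,\rho(t)\le\rho(b\star t),\quad b\in\ell^2(\N_0).
\end{equation}
\end{lem}

\begin{proof} We may assume $a\neq0$. The only rows of $\mathcal H_{a\star t}$ which can be non-zero are
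$$
T_{0^i}(a\star t)=(a_{i+m})_{m\ge0}\star t,\qquad T_{0^m1u}(a\star t)=a_mT_ut .
$$
Let $A$ and $B$ be the operators formed by the rows of the first and the second kind. Then $A\widehat x=(\Gamma_ax)\star t$, and $A$ vanishes on the orthogonal complement of the vectors $\widehat x$. Moreover $B=\|a\|H_tJ$, where $J$ is the coisometry with $Je_{0^m1u}=(a_m/\|a\|)e_u$ and $Je_{w}=0$ for all other words $w$. This proves \eqref{eq:AB} and \eqref{eq:Hx}. Inequality \eqref{eq:rho4} is \eqref{eq:rho2} for $U=\{0^m1:m\ge0\}$.
\end{proof}

The lemma will mostly be applied to geometric sequences. For $0<r<1$ we put
\begin{equation}\label{eq:geom}
x(r)=\big(\sqrt{1-r^2}\,r^m\big)_{m\ge0},\qquad a(r)=\big((1-r^2)r^m\big)_{m\ge0}.
\end{equation}
Then $x(r)$ is a unit vector and $\Gamma_{a(r)}$ is the orthogonal projection onto $\R x(r)$, while $\|a(r)\|=\sqrt{1-r^2}$ is small for $r$ near $1$.

Finally we need a series which is far from all series of small rank. We take the homogeneous unit vector
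\begin{equation}\label{eq:copy}
q_\ell=2^{-\ell/2}\sum_{w\in\{0,1\}^\ell}e_{ww},\quad \ell\ge1 .
\end{equation}
The use of such series for lower bounds on the rank is classical, cf. Nisan \cite{Ni}.

\begin{lem}\label{thm:copy} With $\rho$ as in Lemma~\ref{thm:fund} we have
\begin{equation}\label{eq:rho5}
\rho(q_\ell)^2\ge1-2^{-\ell}\rank H_g .
\end{equation}
For $0\le j\le2\ell$ and $i=\min(j,2\ell-j)$, the $j$'th block of $H_{q_\ell}$ has $2^i$ non-zero singular numbers, all equal to $2^{-i/2}$.
\end{lem}

\begin{proof} For $w\in\{0,1\}^\ell$ we have $T_wq_\ell=2^{-\ell/2}e_w$, so \eqref{eq:rho5} follows from \eqref{eq:rho2} and \eqref{eq:rho3}. If $j\le\ell$, the $2^j$ non-zero rows of the block have disjoint supports and norm $2^{-j/2}$. If $j\ge\ell$, the same argument applies to the $2^{2\ell-j}$ non-zero columns.
\end{proof}

\section{Compact Hankel operators}

We begin with operators of finite rank. A Hankel operator can be as close as we like to an operator of rank one, although no Hankel operator of rank $k$ is essentially closer to it than the zero operator.

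\begin{thm}\label{thm:finite} For every $k\ge1$ and $\eps>0$ there is a bounded Hankel operator $H_f$ of finite rank such that
$$
|s_0(f)-1|\le\eps,\qquad \sum_{j\ge1}s_j(f)\le\eps,\qquad d_k(f)\ge1-\eps .
$$
\end{thm}

\begin{proof} Let $f=a(r)\star q_\ell$. In the decomposition $H_f=A+B$ of Lemma~\ref{thm:star} the operator $A$ has rank one and norm one, and $B$ has finite rank. For fixed $\ell$ the trace norm of $B$ tends to $0$ when $r\to1$. Since $s_j(f)\le s_{j-1}(B)$ for $j\ge1$, the first two inequalities hold for $r$ close enough to $1$.

By \eqref{eq:Hx} the operator $H_f$ maps a unit vector to $x(r)\star q_\ell$. If $\rank H_g\le k$, then \eqref{eq:rho1}, \eqref{eq:rho4} and \eqref{eq:rho5} give
$$
\|H_f-H_g\|\ge\rho\big(x(r)\star q_\ell\big)\ge\rho(q_\ell)\ge\sqrt{1-k2^{-\ell}} .
$$
This bound is independent of $r$, and it exceeds $1-\eps$ for large $\ell$.
\end{proof}

For a compact Hankel operator we know that $d_0(f)=s_0(f)$, that $d_k(f)\to0$, and that $d_k(f)=0$ if $s_k(f)=0$. The main result of this section says that upper bounds for the singular numbers give nothing beyond this.

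\begin{thm}\label{thm:main} Let $(\alpha_k)_{k\ge0}$ be a non-increasing sequence tending to $0$, and let $(\beta_k)_{k\ge0}$ be any sequence of positive numbers with $\alpha_0<\beta_0$. Then there is a series $f\ge0$ such that $H_f$ is of trace class and
\begin{equation}\label{eq:main}
s_k(f)\le\beta_k,\qquad d_k(f)\ge\alpha_k,\qquad k\ge0 .
\end{equation}
\end{thm}

\begin{proof} Fix $c_0$ with $\alpha_0<c_0<\beta_0$ and define
$$
\gamma_i=2^{-i}\min(\beta_0-c_0,\beta_1,\ldots,\beta_i),\quad i\ge1 .
$$
These numbers are positive and satisfy
\begin{equation}\label{eq:gamma}
c_0+\sum_{i\ge1}\gamma_i\le\beta_0,\qquad \sum_{i\ge k}\gamma_i\le\beta_k,\quad k\ge1 .
\end{equation}
Put $c_j=\gamma_{2j}$ for $j\ge1$. We choose integers $0=k_0<k_1<\cdots$ with $\alpha_{k_j}<c_j$, and then integers $\ell_j$ so large that
\begin{equation}\label{eq:ellj}
c_j^2\big(1-k_{j+1}2^{-\ell_j}\big)\ge\alpha_{k_j}^2,\quad j\ge0 .
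\end{equation}

Let $t_j$ be the series with $t_j(0^j1v)=q_{\ell_j}(v)$ which vanishes outside $0^j1\Sigma^*$. It is a homogeneous unit vector, so $H_{t_j}$ has norm one and finite rank $n_j$. Take pairwise disjoint sets $I_j,\ j\ge0$, of odd positive integers such that $I_j$ has $n_j$ elements. As the last step we choose $r_j\in(0,1)$ with
$$
c_j\sqrt{1-r_j^2}\le\min_{i\in I_j}\gamma_i ,
$$
and we define
$$
f=\sum_{j=0}^\infty c_j\,a(r_j)\star t_j .
$$
The terms have disjoint supports.

By Lemma~\ref{thm:star} the Hankel operator of the $j$'th term is $A_j+B_j$, where $A_j$ has rank one and norm $c_j$, while $B_j$ has rank $n_j$ and norm $c_j\sqrt{1-r_j^2}$. The singular value decomposition writes $B_j$ as a sum of operators $Z_i,\ i\in I_j$, of rank one with $\|Z_i\|\le\gamma_i$. Put $Z_{2j}=A_j$ for $j\ge1$, and $Z_i=0$ for the remaining odd indices. Then
$$
H_f=A_0+\sum_{i=1}^\infty Z_i,\qquad \rank Z_i\le1,\quad \|Z_i\|\le\gamma_i ,
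$$
and the series converges in trace norm. Removing the first $k$ terms and using \eqref{eq:gamma} we get $s_k(f)\le\beta_k$.

To prove the second inequality in \eqref{eq:main}, let $k_j\le k<k_{j+1}$ and $\rank H_g\le k$. Write $x^{(i)}=x(r_i)$. By \eqref{eq:Hx} the image under $H_f$ of the unit vector $\widehat{x^{(j)}}$ is
$$
h=\sum_{i=0}^\infty c_i\,(x^{(j)},x^{(i)})\;x^{(i)}\star t_i .
$$
The words $0^m10^j1,\ m\ge0$, form a prefix-free set, and the corresponding shifts annihilate all terms with $i\neq j$. Thus
$$
T_{0^m10^j1}h=c_j\,x^{(j)}_m\,q_{\ell_j},\quad m\ge0 .
$$
From \eqref{eq:rho1}, \eqref{eq:rho2}, \eqref{eq:rho5} and \eqref{eq:ellj} we conclude that
$$
\|H_f-H_g\|^2\ge\rho(h)^2\ge c_j^2\rho(q_{\ell_j})^2\ge\alpha_{k_j}^2\ge\alpha_k^2 .
$$
\end{proof}

\begin{rem}{\rm For one letter, Theorem~\ref{thm:AAK} shows that a compact $H_f$ belongs to the Schatten class $S_p$ exactly when $(d_k(f))\in\ell^p$. This is the basis of Peller's results on rational approximation, see \cite[Chapter 6]{Pe}. By Theorem~\ref{thm:main} there are Hankel operators over two letters which lie in every $S_p,\ p>0$, while $d_k(f)\ge1/\log(k+2)$ for all $k$.

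Replacing the operator norm by a Schatten norm does not help either. In Theorem~\ref{thm:finite} the distance from $H_f$ to the operators of rank one is at most $\eps$ in every $S_p,\ p\ge1$, whereas the distance to the Hankel operators of rank at most $k$ is at least $1-\eps$.
}
\end{rem}

One might hope that positivity restores Theorem~\ref{thm:AAK} up to a constant. The next example shows that it does not.

\begin{ex}{\rm For $0<r<1$ put $\mu=\sqrt{(1-r^2)/2}$ and consider the symmetric matrices
$$
X_0=\begin{pmatrix}r&0\\0&0\end{pmatrix},\qquad X_1=\sqrt\mu\begin{pmatrix}0&1\\1&0\end{pmatrix},
$$
with $X_a=0$ for any further letters. Let $f(a_1\cdots a_m)$ be the upper left entry of $X_{a_1}\cdots X_{a_m}$. This is a noncommutative moment sequence: if $\widetilde u$ denotes the reversed word, then $\{f(\widetilde uv)\}$ is a Gram matrix.

We have $f(w)=r^i\mu^j$ if $w$ is a product of $i$ factors $0$ and $j$ factors $11$, and $f(w)=0$ otherwise. Hence
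$$
\kappa:=\|f\|^2=\frac1{1-r^2-\mu^2}.
$$
Define $f'(1v)=f''(v1)=f(v)$, both series being $0$ elsewhere. They have the same norm as $f$, and they are orthogonal to $f$ because they are supported by words with an odd number of letters $1$. Inspection of the rows gives
$$
H_f=(\cdot,f)f+\mu(\cdot,f'')f',
$$
so $s_0(f)=\kappa$ and $s_1(f)=\mu\kappa$.

Let $\rank H_g\le1$. Since $T_{0^m1}f=r^m\mu f'$, inequality \eqref{eq:rho2} gives $\rho(f')^2\le2\rho(f)^2$, and then $3\rho(f)^2\ge\kappa$ by \eqref{eq:rho3}. As $H_ff=\kappa f$, it follows from \eqref{eq:rho1} that $d_1(f)\ge\kappa/\sqrt3$. Thus $d_1(f)/s_1(f)\to\infty$ for $r\to1$.
}
\end{ex}

\section{Series with exponential decay}

The examples of the previous section are spread over very long words. We now show that this is the only reason why $\tau_k(f)$ fails to control $d_k(f)$.

We need Theorem~\ref{thm:BPP} for Hilbert--Schmidt operators. The proof below uses the estimate for products of orthogonal projections which is familiar from the truncation of tensors, cf. \cite{Gr},\cite{O}.

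\begin{lem}\label{thm:ell2} Let $H_f$ be a Hilbert--Schmidt operator and $k\ge0$. Then there is a series $g$ with $\rank\mathcal H_g\le k$ and $\|f-g\|\le\tau_k(f)$.
\end{lem}

\begin{proof} By the singular value decomposition there is an orthogonal projection $P$ of rank at most $k$ such that
$$
\sum_{u\in\Sigma^*}\|(I-P)T_uf\|^2=\tau_k(f)^2 .
$$
For $j\ge0$ let $\Pi_j$ be the orthogonal projection in $\ell^2$ which does not change the values on words of length less than $j$, and which satisfies $T_u\Pi_j=PT_u$ for $|u|=j$. Then
$$
\|f-\Pi_jf\|^2=\sum_{|u|=j}\|(I-P)T_uf\|^2 .
$$
Put $h_{-1}=f$ and $h_j=\Pi_jh_{j-1}$. The two terms on the right in
$$
f-h_j=(I-\Pi_j)f+\Pi_j(f-h_{j-1})
$$
are orthogonal, so by induction $\|f-h_j\|^2\le\sum_{i\le j}\|f-\Pi_if\|^2\le\tau_k(f)^2$.

For $u=a_1\cdots a_j$ another induction gives $T_uh_j=PT_{a_j}\cdots PT_{a_1}Pf$, and we have $h_i(u)=h_j(u)$ for $i\ge j$. Therefore $(h_j)$ converges pointwise to the series
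\begin{equation}\label{eq:g}
g(a_1\cdots a_j)=\big(PT_{a_j}\cdots PT_{a_1}Pf\big)(\emptyset).
\end{equation}
This series is computed by an automaton whose state space is the range of $P$, and $\|f-g\|\le\tau_k(f)$ by Fatou's lemma.
\end{proof}

\begin{thm}\label{thm:dil} Let $0<r<1$ and assume that $H_{f_{1/r}}$ is a Hilbert--Schmidt operator. Then
\begin{equation}\label{eq:upper}
d_k(f)\le\frac{\tau_k(f_{1/r})}{\sqrt{1-r^2}},\quad k\ge0 .
\end{equation}
\end{thm}

\begin{proof} Let $g$ be given by Lemma~\ref{thm:ell2} for the series $f_{1/r}$. Then $g\in\ell^2$, so $H_{g_r}$ is bounded and has rank at most $k$. Since $f-g_r=(f_{1/r}-g)_r$, the result follows from \eqref{eq:dil}.
\end{proof}

\begin{rem}{\rm Theorem~\ref{thm:dil} applies to every bounded $H_f$ of finite rank when $r$ is close to $1$. In fact, $\sum_{|u|=m}\|T_uh\|^2\to0$ for each $h$ in the finite-dimensional invariant space $W_f$. For some $m$ this sum is therefore at most $\|h\|^2/2$ on all of $W_f$, and iteration gives exponential decay. The approximating automaton is explicit by \eqref{eq:g}.

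The factor in \eqref{eq:upper} has the right order. If $f$ is the series of Theorem~\ref{thm:two} with parameter $r^2$, then $d_1(f)\ge1/\sqrt2$, while the right-hand side of \eqref{eq:upper} for $k=1$ is $r+1/r$.
}
\end{rem}

For finite support we get an estimate in terms of the singular numbers of $H_f$ itself.

\begin{thm}\label{thm:poly} If $f$ is supported by the words of length at most $m\ge1$, then
\begin{equation}\label{eq:poly}
d_k(f)\le3\sqrt{m+1}\;\tau_k(f),\quad k\ge0 .
\end{equation}
For each $m\ge9$ there are such a series $f$ and an index $k$ with
$$
d_k(f)\ge\frac{\sqrt m}{34}\,\tau_k(f)>0 .
$$
\end{thm}

\begin{proof} The matrix $\mathcal H_f$ has non-zero entries only for $|u|,|v|\le m$, so $\tau_k(f_{1/r})\le r^{-2m}\tau_k(f)$. For $r^2=m/(m+1)$ we have $r^{-2m}<3$, and \eqref{eq:poly} follows from \eqref{eq:upper}.

For the second assertion let $p=\lfloor m/9\rfloor\ge m/18$. Determine $\ell$ by $2^{\ell-3}<p\le2^{\ell-2}$ and put $k=2^{\ell-1}$. Let $a_j=1$ for $0\le j<p$ and $a_j=0$ for $j\ge p$. The series $f=a\star q_\ell$ is supported by words of length at most $p+2\ell\le9p\le m$.

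In the decomposition $H_f=A+B$ the rank of $A$ is at most $p\le2^{\ell-2}$. By Lemma~\ref{thm:copy} the blocks of $H_{q_\ell}$ with $|j-\ell|\ge4$ have total rank less than $2^{\ell-2}$. There remain at most seven blocks, each of Hilbert--Schmidt norm one. Since $\|a\|=\sqrt p$, we get $\tau_k(f)\le\sqrt{7p}$.

Testing $\Gamma_a$ on the vector $a$ shows that $\|\Gamma_a\|\ge p/2$. If $\rank H_g\le k$, then \eqref{eq:rho1}, \eqref{eq:Hx}, \eqref{eq:rho4} and \eqref{eq:rho5} give
$$
\|H_f-H_g\|\ge\|\Gamma_a\|\,\rho(q_\ell)\ge\frac p{2\sqrt2}.
$$
In particular $\rank H_f>k$, so $\tau_k(f)>0$, and $d_k(f)/\tau_k(f)\ge\sqrt p/8\ge\sqrt m/34$.
\end{proof}

\begin{rem}{\rm The $\ell^2$-norm of the discarded singular numbers in \eqref{eq:poly} cannot be replaced by their $\ell^p$-norm for any $2<p\le\infty$, even at the cost of an arbitrary power of $m$. For $f=q_\ell$ and $k=2^{\ell-1}$ we have $m=2\ell$ and $d_k(f)\ge1/\sqrt2$. By Lemma~\ref{thm:copy} the $\ell^p$-norm of $(s_j(f))_{j\ge k}$ is $O(2^{-\ell(1/2-1/p)})$.
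}
\end{rem}

\section{Automata with rational weights}

The results so far leave room for an efficient algorithm which finds $d_k(f)$ without using the singular numbers. We exclude this by a reduction from a geometric problem.

The {\it width} of a finite set $S\subset\Q^n$ is the least distance between two parallel hyperplanes enclosing $S$. In the following theorem the dimension $n$ is part of the input, see also \cite{V}.

\begin{thm}\label{thm:Br}{\rm Brieden \cite{Br}}. Unless $\mathrm P=\mathrm{NP}$, there is no constant $C$ for which the width of a finite set $S\subset\Q^n$ can be approximated within the factor $C$ in polynomial time.
\end{thm}

For one letter, the least error caused by removing one state from a minimal automaton is the smallest non-zero singular number. For two letters we have the following.

\begin{thm}\label{thm:NP} Let $C\ge1$. Unless $\mathrm P=\mathrm{NP}$, no polynomial time algorithm solves the following problem: given a minimal automaton over $\{0,1\}$ with $K$ states and rational weights, computing a series $f$ with $H_f$ bounded, find a number $d$ such that
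$$
d_{K-1}(f)\le d\le C\,d_{K-1}(f).
$$
\end{thm}

\begin{proof} Let $v_1,\ldots,v_p$ be the differences of the points of $S\subset\Q^n$. The width of $S$ is
$$
\omega=\min_{\|u\|=1}\max_{1\le i\le p}|(u,v_i)| .
$$
We shall construct in polynomial time an automaton such that, after a known rescaling of $S$,
\begin{equation}\label{eq:red}
\omega/4\le d_{K-1}(f)\le2\omega .
\end{equation}
The assertion then follows from Theorem~\ref{thm:Br}.

We can test in polynomial time whether the vectors $v_i$ span $\R^n$, and otherwise $\omega=0$. Assume that they do, and clear the denominators. If the integer $M_0$ bounds their norms, then $n$ of them form an invertible integer matrix with smallest singular number at least $(\sqrt nM_0)^{1-n}$, so $\omega\ge(nM_0)^{-n}$. After multiplication by $(nM_0)^n$ we may thus assume that
$$
1\le\omega\le M,
$$
where $M$ is an integer of polynomial length which bounds all $\|v_i\|$.

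\medskip
{\it Construction of the automaton.} Let $\ell\ge1$ be the least integer with $2^\ell\ge n$. Let $\mathcal P$ be the span of the vectors $e_w$ with $|w|\le\ell$, which has dimension $D=2^{\ell+1}-1$. We identify $\R^n$ with the span $\mathcal P_1$ of $n$ basis vectors $e_w$ with $|w|=\ell$, and we let $\mathcal P_0$ be the span of the other $D-n$ basis vectors of $\mathcal P$. Put
$$
N=2p+D-n,\quad K=N+D,\quad \Lambda=KM,\quad \eta=\frac1{8K\Lambda}.
$$
Let $t_1,\ldots,t_N\in\mathcal P$ be an enumeration of the vectors
\begin{equation}\label{eq:ti}
\Lambda e_\emptyset\pm v_i,\quad 1\le i\le p,\qquad\mbox{and}\qquad\Lambda e_w,\quad e_w\in\mathcal P_0 .
\end{equation}
They satisfy $\Lambda\le\|t_i\|\le2\Lambda$.

With $\theta=\eta^2/4$ we define $r_i=1-\theta^i$ and $x^{(i)}=x(r_i)$ for $1\le i\le N$. Then
\begin{equation}\label{eq:small}
0<x^{(i)}_m\le\|a(r_i)\|\le\sqrt{2\theta}\le\eta ,
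\end{equation}
and for $i<j$
\begin{equation}\label{eq:orth}
0<(x^{(i)},x^{(j)})=\frac{\sqrt{(1-r_i^2)(1-r_j^2)}}{1-r_ir_j}\le\frac{2\theta^{(i+j)/2}}{\theta^i}\le\eta .
\end{equation}
The series we use is
$$
f=\sum_{i=1}^Na(r_i)\star t_i ,
$$
and $H_f$ is bounded by Lemma~\ref{thm:star}. It is computed by the following automaton with $K$ states. There are $N$ states numbered $i=1,\ldots,N$, and one state for each word of length at most $\ell$. State $i$ has initial weight $1-r_i^2$. It returns to itself with weight $r_i$ on the letter $0$, and it passes to the state $w$ with weight $t_i(w)$ on the letter $1$. The state $aw$ passes to $w$ with weight $1$ on the letter $a$, and $\emptyset$ has final weight $1$. All other weights are $0$.

The weights are rational numbers of polynomial length. The automaton is minimal once \eqref{eq:red} is proved, because $d_{K-1}(f)>0$.

\medskip
{\it The upper bound in \eqref{eq:red}.} Let $u\in\mathcal P_1$ be a unit vector at which the minimum defining $\omega$ is attained. The numbers $\lambda_i=(t_i,u)$ satisfy $|\lambda_i|\le\omega$. Put $t_i'=t_i-\lambda_iu$ and
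$$
g=\sum_{i=1}^Na(r_i)\star t_i' .
$$
The space $\mathcal P\cap u^\perp$ contains all $t_i'$ and all $e_w$ with $|w|<\ell$, so it is invariant under the shifts. Hence
$$
W_g\subseteq\spn\{x^{(i)}\star t_i' : 1\le i\le N\}+(\mathcal P\cap u^\perp),
$$
and $\rank H_g\le K-1$.

We have $f-g=a\star u$ with $a=\sum_i\lambda_ia(r_i)$. The operator $\Gamma_a$ is the sum of the projections onto the lines $\R x^{(i)}$ with coefficients $\lambda_i$. Its norm is at most $\omega$ times the norm of the Gram matrix of the $x^{(i)}$, so $\|\Gamma_a\|\le\omega(1+N\eta)$ by \eqref{eq:orth}. Moreover $\|a\|\le\omega N\eta$ by \eqref{eq:small}, and $\|H_u\|=1$ by \eqref{eq:hom}. Lemma~\ref{thm:star} now gives
$$
\|H_f-H_g\|\le\omega(1+2N\eta)\le2\omega .
$$

\medskip
{\it The lower bound in \eqref{eq:red}.} Let $H_g$ be any bounded Hankel operator of rank less than $K$, and put $\delta=\|H_f-H_g\|$. Define $z_i=x^{(i)}\star t_i$, so that $\|z_i\|=\|t_i\|$. By \eqref{eq:Hx}
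$$
H_f\widehat{x^{(i)}}=z_i+\sum_{j\ne i}(x^{(i)},x^{(j)})z_j ,
$$
and the last sum has norm at most $2N\Lambda\eta\le1/4$. From \eqref{eq:rho1} and \eqref{eq:rho4} we get
\begin{equation}\label{eq:near}
\rho(t_i)\le\rho(z_i)\le\delta+\tfrac14,\quad 1\le i\le N .
\end{equation}

Consider the system of $K$ unit vectors consisting of $z_i/\|z_i\|,\ 1\le i\le N$, and $e_w,\ |w|\le\ell$. By \eqref{eq:small} and \eqref{eq:orth} the off-diagonal entries of its Gram matrix are at most $\eta$ in absolute value, so this matrix is bounded below by $1-K\eta\ge7/8$. In particular the system spans a space of dimension $K>\dim W_g$, and this space contains a unit vector $\zeta\perp W_g$. If $\zeta_0,\zeta_1$ denote the projections of $\zeta$ onto $\mathcal P_0,\mathcal P_1$, the same bound gives
$$
\sum_{i=1}^N\frac{(\zeta,z_i)^2}{\|z_i\|^2}+\|\zeta_0\|^2+\|\zeta_1\|^2\ge\frac78 .
$$
One of the three terms therefore exceeds $1/4$.

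If it is the first, then $|(\zeta,z_i)|\ge\Lambda/(2\sqrt K)\ge\omega/2$ for some $i$. If it is the second, then $|(\zeta,\Lambda e_w)|\ge\Lambda/(2\sqrt K)\ge\omega/2$ for some $e_w\in\mathcal P_0$. If it is the third, then $|(\zeta,v_i)|\ge\omega/2$ for some $i$ by the definition of $\omega$, and hence $|(\zeta,\Lambda e_\emptyset\pm v_i)|\ge\omega/2$ for one of the two signs.

In each case we have found a vector $y$ among the $z_i$ and $t_i$ with $|(\zeta,y)|\ge\omega/2$. Since $\zeta\perp W_g$, we have $|(\zeta,y)|\le\rho(y)$, and \eqref{eq:near} gives
$$
\delta\ge\frac\omega2-\frac14\ge\frac\omega4 .
$$
\end{proof}

\begin{rem}{\rm The Hankel norm of a series given by an automaton with rational weights can be computed to any prescribed accuracy in polynomial time. One minimizes the automaton and solves the linear equations for its two Gramians, cf. \cite{B:P:P}. Theorem~\ref{thm:NP} therefore also applies to algorithms which return an automaton with $K-1$ states and rational weights whose error is within a constant factor of the optimum.

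We do not know the best factor, as a function of the number of states, which can be achieved in polynomial time.
}
\end{rem}

\end{document}
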